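\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\sref}[1]{\S\ref{#1}}

\begin{document}

\title[Beyond the Big Bang without symmetry]{Beyond the Big Bang singularity without symmetry: the radiation threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kulkarni--Nomizu product of Einstein's equation with the metric can remain smooth where the metric degenerates. We study which perfect fluid solutions this expanded equation carries through the Big Bang, assuming no symmetry. For $p=w\rho$ with $-1/3<w\le1$, an isotropic Big Bang has many continuations if $w<1/3$, only its mirror image if $w=1/3$, and none if $w>1/3$. The last statement holds for non-isotropic singularities too, and in every differentiable structure. For an arbitrary perfect fluid, a singularity at which the expanded equation is smooth and non-degenerate is shown to be isotropic and radiation dominated. The key is that the semi-traceless curvature of a fluid is the Kulkarni--Nomizu square of a Riemannian metric.
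\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

At the Big Bang of a Friedmann--Lema\^itre--Robertson--Walker (FLRW) universe the metric degenerates and the Einstein tensor diverges. Stoica \cite{Sto12} proved that, if the scale factor is a smooth function of proper time, the \emph{expanded Einstein equation}
\begin{equation}
\label{eq_expanded}
(G\circ g)_{abcd}+\Lambda(g\circ g)_{abcd}=\kappa(T\circ g)_{abcd}
\end{equation}
is nevertheless smooth there. He called singularities of this kind \emph{quasi-regular}. He extended the result to metrics $\Omega^2\hat g$ with $\Omega$ smooth \cite{Sto14}, and to metrics $-N^2(t)\de t^2+a^2(t)h_t$ with $N$, $a$, $a/N$ and $h_t$ smooth \cite{Sto13}.

These are sufficient conditions on the form of the metric, and the usual fluid solutions need not satisfy them (see \cite{FJ16} and \sref{s_flrw}). They do not say which Big Bangs can be crossed, nor whether the equation determines what lies on the other side, as the conclusions of \cite{Sto12} suggest. We take up both questions for perfect fluids, without symmetry and with any $\Lambda$, and prove the following.
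\begin{enumerate}
\item A quasi-regular singularity at which the semi-traceless curvature $E_{abcd}$ is non-degenerate is an isotropic Big Bang, with $p/\rho\to1/3$. Nothing is assumed about the equation of state, the vorticity, or the shape of the singular set (Theorem \ref{thm_rigid}).
\item For $p=\rho/3$, such a Big Bang has exactly one quasi-regular continuation near the singularity, its mirror image (Theorem \ref{thm_mirror}).
\item For $p=w\rho$ with $1/3<w\le1$, almost no fluid line can reach a quasi-regular singular hypersurface with divergent density (Theorem \ref{thm_stiff}).
\item For $-1/3<w<1/3$, every isotropic Big Bang has quasi-regular continuations, and they are not unique (Theorem \ref{thm_soft}).
\end{enumerate}

Isotropic singularities were introduced by Goode and Wainwright \cite{GW85}. Newman \cite{New93} showed that a smooth conformal factor with non-zero gradient forces radiation. For $\Lambda=0$ and $0<w\le1$, the solution is determined by a freely chosen $3$-metric on the singularity \cite{New93,CN98,AT99}. A canonical metric on a general isotropic singularity is constructed in \cite{GKW23}. All these works \emph{assume} that the conformal structure extends, whereas in Theorem \ref{thm_rigid} this is the conclusion. A mirror universe before the Big Bang is postulated in \cite{BFT18}. Reflecting conditions for linear perturbations of FLRW are derived from an action principle in \cite{TBT26}. Here the reflection is derived for the nonlinear equations, from the smoothness of \eqref{eq_expanded}.

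In \sref{s_isotropic} we recall the isotropic singularities. In \sref{s_expanded} we find the Riemannian metric which underlies the expanded equation of a fluid. The main results are proved in \sref{s_beyond}. Section \ref{s_properties} discusses the continuations and returns to the FLRW models, and \sref{s_conclusions} concludes.

\section{Isotropic Big Bang singularities}
\label{s_isotropic}

We take $c=1$ and signature $(-+++)$, and write $\alpha^2$ for $\alpha\otimes\alpha$ when $\alpha$ is a $1$-form. A \emph{fluid solution} is a smooth solution of
\[
G+\Lambda g=\kappa T,\qquad T=(\rho+p)u^2+pg,\qquad g(u,u)=-1,\qquad \rho+p>0,
\]
where $u$ denotes both the velocity and its $1$-form. The integral curves of $u$ are the \emph{fluid lines}. \emph{Radiation} means $p=\rho/3$. We will often use the formula
\begin{equation}
\label{eq_conformal}
\Ric(e^{2\phi}\bar g)=\Ric(\bar g)-2\nabla\nabla\phi+2\,\de\phi^2-\left(\Box\phi+2|\de\phi|^2\right)\bar g,
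\end{equation}
in which the operators are those of $\bar g$.

\begin{definition}
A fluid solution has an \emph{isotropic Big Bang of exponent $q>0$} if it is defined on the interior of a manifold with boundary $\Sigma$, and $g=\tau^{2q}\bar g$. Here $\tau\ge0$ is a smooth defining function of $\Sigma$, the metric $\bar g$ is smooth and Lorentzian up to $\Sigma$, and $\Sigma$ is spacelike for $\bar g$.
\end{definition}

The next facts are known \cite{GW85,New93,AT99}. We recall the short proof.

\begin{lemma}
\label{lem_isotropic}
At an isotropic Big Bang of exponent $q$, the direction of $u$ extends smoothly to $\Sigma$ and is normal to it. The function $\tau^{2q+2}(\rho+p)$ extends to a smooth positive function, and $p/\rho\to(2-q)/(3q)$. In particular, if $p=w\rho$, then $q=2/(1+3w)$.
\end{lemma}
\begin{proof}
Put $\nu^2=-|\de\tau|_{\bar g}^2$. By \eqref{eq_conformal}, $\tau^2G$ is smooth up to $\Sigma$, where it equals $2q(1+q)\de\tau^2+q(2-q)\nu^2\bar g$. Relative to $\bar g$, this has the simple eigenvalue $-3q^2\nu^2$ on the normal and the eigenvalue $q(2-q)\nu^2$ on $T\Sigma$. In the interior, the eigenvalues are $-\tau^{2q+2}(\kappa\rho+\Lambda)$ on $u$ and $\tau^{2q+2}(\kappa p-\Lambda)$ on $u^\perp$. The trace, a simple eigenvalue and its eigenline all depend smoothly on the tensor, and the claims follow.
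\end{proof}

\section{The expanded equation of a perfect fluid}
\label{s_expanded}

The Kulkarni--Nomizu product of two symmetric forms is
\[
(h\circ k)_{abcd}=h_{ac}k_{bd}+h_{bd}k_{ac}-h_{ad}k_{bc}-h_{bc}k_{ad}.
\]
It is commutative, and $\alpha^2\circ\alpha^2=0$. We regard it as a symmetric form on bivectors. If $h$ and $k$ are positive semi-definite, so is $h\circ k$. The scalar and semi-traceless parts of the Riemann tensor are, normalized as in \cite{Sto14},
\[
S=\tfrac1{24}R\,g\circ g,\qquad E=\tfrac12\left(\Ric-\tfrac14Rg\right)\circ g,
\]
so that $G\circ g=2E-6S$.

\begin{definition}
\label{def_qr}
Let $g$ be a smooth symmetric tensor on a $4$-manifold $M$. Let $Z$ be the set where $g$ is degenerate, and suppose that $M_0=M\setminus Z$ is dense and carries a fluid solution with metric $g$. We call $(M,g)$ a \emph{quasi-regular fluid spacetime} if $R_{abcd}$, $S_{abcd}$, $E_{abcd}$ and the products $g^{ef}\Gamma_{abe}\Gamma_{cdf}$ of Christoffel symbols of the first kind extend smoothly from $M_0$ to $M$.
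\end{definition}

This is the notion of \cite{Sto14}, with the contractions at points of $Z$ understood as limits. It implies that every term of \eqref{eq_expanded} is smooth, and that \eqref{eq_expanded} holds on all of $M$. The conditions on $R_{abcd}$ and $\Gamma_{abc}$ will be verified in our constructions, but never used as hypotheses.

For a fluid solution, define $\Omega>0$, $\hat g$, $\theta$ and $\gamma$ by
\begin{equation}
\label{eq_gamma}
\kappa(\rho+p)=4\Omega^{-4},\quad \hat g=\Omega^{-2}g,\quad \theta=\Omega^{-1}u,\quad \gamma=\hat g+2\theta^2 .
\end{equation}
The metric $\gamma$ is a multiple of the familiar Riemannian metric $g+2u^2$ \cite{HE73}, and $|\theta|_\gamma=1$.

\begin{lemma}
\label{lem_square}
We have
\begin{equation}
\label{eq_square}
E=\tfrac12\,\gamma\circ\gamma .
\end{equation}
If $E$ extends smoothly to a neighborhood of a point and is non-degenerate there as a form on bivectors, then $\gamma$ extends to a smooth Riemannian metric near that point.
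\end{lemma}
\begin{proof}
Einstein's equation gives
\begin{equation}
\label{eq_traceless}
\Ric-\tfrac14Rg=\kappa(\rho+p)\left(u^2+\tfrac14g\right)=\Omega^{-2}(\hat g+4\theta^2).
\end{equation}
Hence $2E=(\gamma+2\theta^2)\circ(\gamma-2\theta^2)=\gamma\circ\gamma$.

In coordinates, \eqref{eq_square} says that the $6\times6$ matrix $E$ is the second exterior power of the matrix $\gamma$. Therefore $\log E=\mc L(\log\gamma)$, where $\mc L X=X\wedge I+I\wedge X$. If the symmetric matrix $X$ has eigenvalues $x_a$, then $\mc LX$ has eigenvalues $x_a+x_b$ with $a<b$. So the linear map $\mc L$ is injective. A non-degenerate limit of positive definite matrices is positive definite, so $\log E$ extends smoothly. Applying a left inverse of $\mc L$, we see that $\log\gamma$ does too.
\end{proof}

In terms of the projection $h=g+u^2$, we also have
\begin{equation}
\label{eq_projected}
E=\frac{\kappa(\rho+p)}8\left(h\circ h+2u^2\circ h\right),\qquad T\circ g=p\,h\circ h+(\rho-p)\,u^2\circ h .
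\end{equation}

For radiation, $\kappa T=\Omega^{-2}(\hat g+4\theta^2)$. Since $T$ is traceless, its conservation law is conformally invariant, and becomes $\hat\nabla^a(\theta_a\theta_b)=0$. That is,
\begin{equation}
\label{eq_euler}
\hat\nabla^a\theta_a=0,\qquad \hat g^{ac}\theta_c\hat\nabla_a\theta_b=0 .
\end{equation}
So the fluid lines are geodesics of $\hat g$, a fact which goes back to Synge \cite{Syn37}.

Now consider a radiation solution with an isotropic Big Bang. By Lemma \ref{lem_isotropic}, $q=1$, the function $\Omega$ is a smooth defining function of $\Sigma$, and $\hat g$, $\theta^2$ and $\gamma$ are smooth up to $\Sigma$. We call the metric induced by $\hat g$ on $\Sigma$ the \emph{initial metric} $k_0$. By \eqref{eq_square}, $E$ is smooth and non-degenerate up to $\Sigma$, and
\begin{equation}
\label{eq_initial}
E|_{T\Sigma}=\tfrac12\,k_0\circ k_0 .
\end{equation}

\section{Beyond the Big Bang singularity}
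\label{s_beyond}

Consider two isotropic Big Bangs with boundaries $\Sigma_+$ and $\Sigma_-$. We say that a quasi-regular fluid spacetime $M$ \emph{joins} them if:
\begin{itemize}
\item $Z$ is a hypersurface which separates $M$ into two sides $M_\pm$;
\item there are homeomorphisms $\Phi_\pm$ of class $C^1$ from $M_\pm\cup Z$ onto neighborhoods of $\Sigma_\pm$, which restrict to isometries on $M_\pm$ and to diffeomorphisms $Z\to\Sigma_\pm$.
\end{itemize}
The derivative of $\Phi_\pm$ transverse to $Z$ may vanish, so degenerate changes of the time coordinate are allowed.

\begin{theorem}
\label{thm_main}
Fix $\Lambda$ and $-1/3<w\le1$. Take two isotropic Big Bangs with $p=w\rho$ and with diffeomorphic boundaries.
\begin{enumerate}
\item[(a)] If $w<1/3$, they can always be joined.
\item[(b)] If $w=1/3$, they can be joined if and only if their initial metrics are isometric. In this case the two solutions are isometric near their singularities.
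\item[(c)] If $w>1/3$, they can never be joined.
\end{enumerate}
\end{theorem}

We deduce this in \sref{s_proof} from four theorems, each of which has weaker hypotheses than the corresponding case.

\subsection{Non-degenerate singularities are isotropic}

On $M_0$, the non-degeneracy of $E$ only expresses the presence of matter, $\rho+p\ne0$. At a singular point it is very restrictive.

\begin{theorem}
\label{thm_rigid}
Let $(M,g)$ be a quasi-regular fluid spacetime, and let $E$ be non-degenerate at $z\in Z$. Then, near $z$, the set $Z$ is a smooth hypersurface, and $\hat g$ extends across it as a smooth Lorentzian metric. On each side of $Z$ the solution has an isotropic Big Bang of exponent $1$. In particular, the fluid lines meet $Z$ orthogonally and $p/\rho\to1/3$.
\end{theorem}
\begin{proof}
\emph{Step 1. Smooth quantities.} By Lemma \ref{lem_square}, $\gamma$ is a smooth Riemannian metric near $z$. Choose coordinates with $\gamma_{ab}(z)=\delta_{ab}$, and put
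\[
f=\tfrac12\tr_\gamma g,\qquad P=\tfrac12(f\gamma-g).
\]
These are smooth, and on $M_0$ we have $f=\Omega^2$ and $P=f\theta^2$. By density, $f\ge0$, the form $P$ is positive semi-definite of rank at most one, and the eigenvalues of $g$ relative to $\gamma$ are $-f,f,f,f$. Thus $Z=\{f=0\}$ and $|g|+|P|\le Cf$.

\emph{Step 2. Blow-up.} Let $y_j\to z$ with $y_j\in M_0$, and put $\varepsilon_j=\Omega(y_j)$. For constant unit vectors $v$ and $X$, the function $F=P(v,v)$ is non-negative, so
\[
0\le F(y_j\pm\varepsilon_jX)\le C\varepsilon_j^2\pm\varepsilon_j\,XF(y_j).
\]
Hence $|\partial P(y_j)|\le C\varepsilon_j$, which is Glaeser's inequality \cite{Gla63}. Define, componentwise,
\[
P_j(x)=\varepsilon_j^{-2}P(y_j+\varepsilon_jx),
\]
and define $f_j$ and $g_j$ in the same way. The value and the first derivatives of $P_j$ at $0$ are bounded. Its second derivatives tend to those of $P$ at $z$, and the higher ones tend to zero, locally uniformly. So a subsequence converges in $C^\infty_{\rm loc}(\R^4)$ to a matrix $P_\infty$ of \emph{polynomials of degree at most two}, positive semi-definite and of rank at most one. Moreover
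\[
f_j\to f_\infty=\tr P_\infty,\qquad g_j\to g_\infty=f_\infty\delta-2P_\infty,
\]
with $f_\infty(0)=1$ and $\partial^2f_\infty=\partial^2f(z)$.

The metric $g_j$ is $\varepsilon_j^{-4}$ times the pull-back of $g$ by $x\mapsto y_j+\varepsilon_jx$. So the components of $E(g_j)$ and $S(g_j)$ at $x$ are those of $E$ and $S$ at $y_j+\varepsilon_jx$. Near $x=0$ the metric $g_\infty$ is Lorentzian, and therefore
\begin{equation}
\label{eq_limit}
E(g_\infty)=\tfrac12\,\delta\circ\delta,\qquad S(g_\infty)=S(z).
\end{equation}

In Steps 3 and 4 we work with the limit near $x=0$ and drop the subscript $\infty$. We write $f=\Omega^2$, $P=f\theta^2$, $\hat g=\delta-2\theta^2$ and $g=f\hat g$. The product with a non-degenerate metric is injective, so \eqref{eq_limit} shows that the traceless Ricci tensor of $g$ is $\Omega^{-2}(\hat g+4\theta^2)$.

\emph{Step 3. In the limit, $\theta$ is constant.} Suppose first that $S(z)\ne0$. The constant tensor $S(z)$ is then a non-zero multiple of $\hat g\circ\hat g$ at every point. Relative to $\delta$, the latter has two eigenspaces, $\theta\wedge\R^4$ and its orthogonal complement. By continuity $\theta\wedge\R^4$ is constant, and hence so is $\theta$.

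Suppose now that $S(z)=0$. Then $R=0$, and the contracted Bianchi identity gives \eqref{eq_euler}. For a unit form, the geodesic equation says that $\de\theta$ vanishes on the dual vector. Since also $\det\hat g=-1$, equations \eqref{eq_euler} become
\begin{equation}
\label{eq_flat_euler}
\partial_a\theta^a=0,\qquad\theta^a\partial_a\theta_b=0,
\end{equation}
with indices raised by $\delta$.

Rotate the axes so that $\theta(0)=\de x^0$. The rank condition gives $P_{00}P_{ik}=P_{0i}P_{0k}$. The non-negative polynomial $P_{00}$ is either irreducible of degree two or the square of an affine function $\ell_0$, possibly constant. In the first case $P_{00}$ divides $P_{0i}$. Since $P_{00}(0)=1$ and $P_{0i}(0)=0$, we get $P_{0i}=0$, so $\theta$ is constant. In the second case $P_{0i}=\ell_0\ell_i$ and $P_{ik}=\ell_i\ell_k$ for some polynomials $\ell_i$, which must be affine. So we may assume that $\Omega\theta=\ell$ is an affine map.

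Let $\sigma$ and $\omega$ be the symmetric and antisymmetric parts of $\partial_a\theta_b$. Both are orthogonal to $\theta$. With $\Delta$ the Euclidean Laplacian, the identity $\theta\cdot\Delta(\Omega\theta)=0$ gives $\Delta\Omega=\Omega(|\sigma|^2+|\omega|^2)$. By \eqref{eq_flat_euler} the integral curves of $\theta$ are straight lines, and $\Omega=\theta\cdot\ell$ is affine along them. Therefore
\[
\hat\Box\Omega=\Delta\Omega-2\partial_a(\theta^a\theta^b\partial_b\Omega)=\Omega\left(|\sigma|^2+|\omega|^2\right).
\]
The Christoffel symbols of $\hat g$ are
\[
\hat\Gamma^a_{bc}=2\theta^a\sigma_{bc}-2\theta_b\,\omega_c{}^a-2\theta_c\,\omega_b{}^a .
\]
Because $\det\hat g$ is constant and $\partial_a\hat g^{ab}=0$, the scalar curvature of $\hat g$ reduces to
\[
\hat R=\hat g^{bc}\,\hat\Gamma^a_{bd}\hat\Gamma^d_{ca}=4|\omega|^2 .
\]
The condition $R=0$ reads $6\hat\Box\Omega=\hat R\,\Omega$, that is, $6|\sigma|^2+2|\omega|^2=0$. So $\theta$ is constant in this case too.

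\emph{Step 4. In the limit, $\Omega=1\pm\theta\cdot x$.} Now $\hat g$ is flat. By \eqref{eq_conformal} and the form of the traceless Ricci tensor, the tensor
\begin{equation}
\label{eq_model}
6\,\de\Omega^2-\partial^2f-4\theta^2
\end{equation}
is at each point a multiple of $\hat g$. Here $\de\Omega^2$ means $\de\Omega\otimes\de\Omega$. The last two terms are constant. So the difference between the values of $\de\Omega^2$ at two points is a multiple of $\hat g$ of rank at most two, and must vanish. Thus $\Omega=1+n\cdot x$ for a constant $n$, and $\partial^2f=2n^2$. Then \eqref{eq_model} equals $4n^2-4\theta^2$, and the same rank argument gives $n=\pm\theta$.

\emph{Step 5. The singular set.} We return to $M$. The sequence $y_j$ was arbitrary, so we have proved that $\partial^2f(z)=2n^2$ for a unit covector $n$, and that
\[
\de\Omega\otimes\de\Omega\to n^2,\qquad\theta^2\to n^2\qquad\text{as }y\to z\text{ in }M_0.
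\]
Take $n=\de x^0$, and put $\tau=\frac12\partial_0f$, so that $\de\tau=n$ at $z$. Near $z$, we have $\tau=\Omega\,\partial_0\Omega\ne0$ on $M_0$. On $Z$ we have $\tau=0$, because $f$ has a minimum there. Hence $Z=\{\tau=0\}$ is a smooth hypersurface.

Since $f$ and $g$ vanish to second order on $Z$, both are $\tau^2$ times smooth quantities, and $f/\tau^2=1$ at $z$. So $\hat g=g/f$ is smooth. At $z$ it equals $\delta-2n^2$, so near $z$ it is Lorentzian and $Z$ is spacelike. The remaining claims follow from Lemma \ref{lem_isotropic}.
\end{proof}

\subsection{Radiation: the continuation is unique}

Consider a radiation solution with an isotropic Big Bang. By Lemma \ref{lem_isotropic} and \eqref{eq_euler}, the fluid lines are the $\hat g$-geodesics normal to $\Sigma$, and they have zero expansion. So in the Gaussian coordinates of $\hat g$,
\begin{equation}
\label{eq_normal}
g=\tau^2e^{2\psi}\left(-\de\tau^2+k\right),\qquad\Omega=\tau e^\psi,\qquad\theta^2=\de\tau^2,
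\end{equation}
where $\psi$ and the $3$-metric $k$ are smooth up to $\tau=0$, and $K=\frac12\dot k$ is traceless. A dot denotes $\partial_\tau$. From now on $D$, $\Delta$, traces and norms refer to $k$, and $[\,\cdot\,]^\circ$ is the traceless part.

Einstein's equation is $\Ric(g)=\Omega^{-2}(\hat g+4\de\tau^2)+\Lambda g$. Since $\tr K=0$, the components of $\Ric(\hat g)$ are $-|K|^2$, $D^jK_{ij}$ and $\Ric(k)+\dot K-2K^2$, where $K^2_{ij}=K_{il}K^l{}_j$. With \eqref{eq_conformal}, the $00$, $0i$ and traceless $ij$ equations become
\begin{gather}
3\ddot\psi-\Delta\psi=3\tau^{-2}(1-e^{-2\psi})+2|D\psi|^2-|K|^2+\Lambda\tau^2e^{2\psi},\label{eq_a}\\
D^jK_{ij}=2D_i\dot\psi-2K_i{}^jD_j\psi-2(\dot\psi+\tau^{-1})D_i\psi,\label{eq_b}\\
\dot K+2(\dot\psi+\tau^{-1})K-2K^2+\left[\Ric(k)-2DD\psi+2D\psi\otimes D\psi\right]^\circ=0.\label{eq_c}
\end{gather}
The sum of the $00$ equation and the trace of the $ij$ equation is
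\begin{multline}
\label{eq_d}
6(1+\tau\dot\psi)^2-6e^{-2\psi}\\
=\tau^2\left(2\Lambda\tau^2e^{2\psi}-R(k)+|K|^2+4\Delta\psi+2|D\psi|^2\right).
\end{multline}
In particular $\psi=0$ on $\Sigma$.

For $\Lambda=0$, the uniqueness in the next proposition is due to Newman and Claudel \cite{New93,CN98}. We give a direct proof, which is local and allows any $\Lambda$.

\begin{proposition}
\label{prop_unique}
The pair $(k,\psi)$ is determined near $\Sigma$ by $k_0$ and $\Lambda$. Its Taylor series at $\tau=0$ is even in $\tau$.
\end{proposition}
\begin{proof}
Let $(k',\psi')$ be a second solution with the same initial metric. Put
\[
\chi=k'-k,\qquad L=K'-K=\tfrac12\dot\chi,\qquad\eta=\psi'-\psi .
\]

\emph{Taylor series.} Suppose that, for some $m\ge1$, the series of $\chi$ and $\eta$ start with $\tau^m\chi_m$ and $\tau^m\eta_m$. The coefficient of $\tau^m$ in the difference of the equations \eqref{eq_d} gives $12(m+1)\eta_m=0$. The coefficient of $\tau^{m-2}$ in the difference of the equations \eqref{eq_c} gives $\frac12m(m+1)\chi_m=0$. By induction, $\chi$ and $\eta$ vanish to infinite order. This argument applies to formal power series, and the equations are invariant under $\tau\mapsto-\tau$. So the series is even.

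\emph{Equations for the difference.} We work over a compact coordinate ball of $\Sigma$, for small $\tau>0$. Let
\[
\mc N^2=|L|^2+|D\chi|^2+\dot\eta^2+|D\eta|^2+\tau^{-2}\left(|\chi|^2+\eta^2\right),
\]
and write $\approx$ for equality up to $O(\mc N/\tau)$. Define
\begin{gather*}
V_i=D^j\chi_{ij}-\tfrac12D_i\tr\chi,\qquad W=V-4D\eta,\\
\Pi_{lij}=\tfrac12D_l\chi_{ij}-k_{l(i}V_{j)}+2k_{l(i}D_{j)}\eta .
\end{gather*}
Both solutions have bounded derivatives of all orders. Hence
\[
\Ric(k')_{ij}-\Ric(k)_{ij}=-\tfrac12\Delta\chi_{ij}+D_{(i}V_{j)}+O(|\chi|+|D\chi|).
\]
Subtracting the equations \eqref{eq_a}--\eqref{eq_c} for the two solutions, we obtain
\begin{equation}
\label{eq_difference}
3\ddot\eta\approx\Delta\eta,\qquad D^jL_{ij}\approx2D_i\dot\eta,\qquad\dot L_{ij}\approx D^l\Pi^\circ_{lij},
\end{equation}
where $\Pi^\circ$ is the part of $\Pi$ which is traceless in $i,j$. Since $\tr L=(k^{ij}-k'^{ij})K'_{ij}$, we have $D\tr L=O(\mc N)$. It follows that $\dot V_i\approx2D^jL_{ij}\approx4D_i\dot\eta$, and so $\dot W\approx0$.

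\emph{Energy estimate.} Up to $O(\mc N^2/\tau)$, equations \eqref{eq_difference} give
\begin{align*}
\partial_\tau\tfrac12|L|^2-D^l(\Pi^\circ_{lij}L^{ij})
&=-\tfrac12D_l\chi_{ij}D^lL^{ij}+(V_j-2D_j\eta)D_iL^{ij}\\
&=-\tfrac18\partial_\tau|D\chi|^2+2(W+2D\eta)\cdot D\dot\eta\\
&=\partial_\tau\left(-\tfrac18|D\chi|^2+2W\cdot D\eta+2|D\eta|^2\right).
\end{align*}
To the same accuracy, the quantity
\[
e_0=|W|^2+3\dot\eta^2+|D\eta|^2+\tau^{-2}\left(|\chi|^2+\eta^2\right)
\]
satisfies $\partial_\tau e_0=D^l(2\dot\eta D_l\eta)$. Set
\[
e=\tfrac12|L|^2+\tfrac18|D\chi|^2-2W\cdot D\eta-2|D\eta|^2+4e_0 .
\]
Then $C^{-1}\mc N^2\le e\le C\mc N^2$, and
\[
\partial_\tau e\le D^lF_l+Ce/\tau,\qquad|F|\le Ce .
\]
The volume form of $k$ does not depend on $\tau$. Let $\mc E(\tau)$ be the integral of $e$ over the coordinate ball of radius $r-v\tau$. If $v$ is large, the boundary terms are non-positive, and $\dot{\mc E}\le C\mc E/\tau$. So $\tau^{-C}\mc E$ is non-increasing. It tends to $0$ as $\tau\to0$, because $\chi$ and $\eta$ vanish to infinite order. Hence $\mc E=0$.
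\end{proof}

\begin{theorem}
\label{thm_mirror}
Consider a radiation solution with an isotropic Big Bang.
\begin{enumerate}
\item[(i)] Extending $k$ and $\psi$ evenly in $\tau$ gives a quasi-regular fluid spacetime, the \emph{mirror double}.
\item[(ii)] Let $M$ be any quasi-regular radiation spacetime with the same $\Lambda$, in which the solution and its boundary $\Sigma$ are smoothly embedded. Then a neighborhood of $\Sigma$ in $M$ is isometric to a neighborhood of $\Sigma$ in the mirror double.
\end{enumerate}
Moreover, every quasi-regular radiation spacetime is a mirror double near each singular point at which $E$ is non-degenerate.
\end{theorem}
\begin{proof}
By Proposition \ref{prop_unique} the even extension is smooth. So $g_{ab}$, $\Gamma_{abc}$ and $g^{ab}$ are smooth quantities multiplied by $\tau^2$, $\tau$ and $\tau^{-2}$ respectively. Therefore $g^{ef}\Gamma_{abe}\Gamma_{cdf}$ and $R_{abcd}$ are smooth. So are $S$ and $E$, which are built from $R_{abcd}$ and the smooth tensor $g^{ab}g_{cd}$. This proves (i).

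Let $E$ be non-degenerate at a singular point of a quasi-regular radiation spacetime. By Theorem \ref{thm_rigid}, both sides are isotropic Big Bangs near this point. As $\hat g$ is smooth across $Z$, they have the same initial metric, and its Gaussian coordinates cover both sides. By Proposition \ref{prop_unique}, $k$ and $\psi$ are even in $\tau$. This proves the last claim. It implies (ii), because $E$ is non-degenerate on $\Sigma$ by continuity from the given side.
\end{proof}

In (ii), nothing is assumed about the isotropy, the vorticity or the singular set of the continuation.

\subsection{Stiffer fluids: there is no continuation}

The next theorem assumes nothing about the asymptotics of the metric, or about the differentiable structure in which the singularity is attached. It does not even require that $g$ extend.

\begin{theorem}
\label{thm_stiff}
Let $M_0$ be an open subset of a $4$-manifold $M$, carrying a fluid solution with $p=w\rho$ and $1/3<w\le1$. Let $Y\subset M\setminus M_0$ be a countable union of sets of finite $3$-dimensional Hausdorff measure, for example a hypersurface. Suppose that $E$ or $T\circ g$ is bounded near each point of $Y$. Consider the fluid lines which, toward one of their ends, have $\rho\to\infty$ and accumulate at a point of $Y$. Their union has measure zero.
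\end{theorem}
\begin{proof}
By countable subadditivity, we may assume that $Y$ has finite measure and is relatively compact in a chart on which the bound holds. We use the Euclidean metric of this chart. It is enough to treat the ends toward which $u$ points. Call the lines in question \emph{singular}.

\emph{The current vanishes at the singularity.} Let $n=\rho^{1/(1+w)}$. Conservation of energy says that $\nabla_a(nu^a)=0$. So the $3$-form $J=n\,\iota_u\mathrm{vol}_g$ is closed and annihilates $u$. Only $|J|$ will be used, so the orientation is immaterial.

Let $\lambda_1\ge\lambda_2\ge\lambda_3>0$ be the non-zero eigenvalues of $h$. By \eqref{eq_projected}, both $E$ and $T\circ g$ dominate a positive constant times $\rho\,h\circ h$. Hence $\rho\lambda_1\lambda_2\le C$. For orthonormal vectors $X_1,X_2,X_3$,
\[
J(X_1,X_2,X_3)^2=n^2\det\left(h(X_i,X_j)\right)\le n^2\lambda_1\lambda_2\lambda_3\le n^2(\lambda_1\lambda_2)^{3/2}.
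\]
Therefore
\begin{equation}
\label{eq_current}
|J|\le C\rho^{-\alpha},\qquad\alpha=\frac34-\frac1{1+w}>0 .
\end{equation}

\emph{Flux through a hypersurface.} Let $\mc D\subset M_0$ be a compact $3$-disc transverse to $u$, and let $\mu$ be the outer measure defined on it by $|J|$. Let $\mc D'$ be the set of points of $\mc D$ whose forward line never meets $\mc D$ again. Its complement in $\mc D$ is $\sigma$-compact, so $\mc D'$ is a Borel set. The flow map $\Psi(x,s)$ of $u$, for $x\in\mc D$, is a local diffeomorphism. It is injective on $\{x\in\mc D',\ s>0\}$. Also $\Psi^*J=\pi^*(J|_{\mc D})$, where $\pi(x,s)=x$.

Let $H\subset M_0$ be a hypersurface. Applying the area formula to $\pi$ on $\Psi^{-1}(H)$, and using this injectivity, we get
\begin{equation}
\label{eq_flux}
\mu\{x\in\mc D':\ \Psi(x,s)\in H\text{ for some }s>0\}\le\int_H|J| .
\end{equation}

\emph{The covering argument.} Let $A\subset\mc D'$ be the set of points on singular lines, and fix $\rho_0>0$. Let $A_\epsilon$ be the set of $x\in A$ such that $\rho>\rho_0$ wherever the forward line from $x$ is within distance $\epsilon$ of $Y$. For $x\in A$, the part of the forward line on which $\rho\le\rho_0$ is a compact subset of $M_0$, so it stays away from $Y$. Hence $A_\epsilon$ increases to $A$ as $\epsilon\to0$.

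For small $\epsilon$, cover $Y$ by open balls $B_i$ disjoint from $\mc D$, centered on $Y$, with radii $r_i<\epsilon$ and with $\sum r_i^3$ bounded independently of $\epsilon$. The line from a point of $A_\epsilon$ enters one of the balls, so it meets $H_i=\partial B_i\cap M_0\cap\{\rho>\rho_0\}$ for some $i$. By \eqref{eq_current} and \eqref{eq_flux},
\[
\mu(A_\epsilon)\le\sum_i\int_{H_i}|J|\le C\rho_0^{-\alpha}\sum_ir_i^3\le C'\rho_0^{-\alpha}.
\]
Letting $\epsilon\to0$ and then $\rho_0\to\infty$, we find $\mu(A)=0$.

A singular line eventually leaves every compact subset of $M_0$. If it meets $\mc D$, its last point on $\mc D$ therefore lies in $A$. So the singular lines which meet $\mc D$ fill a null set. Countably many discs suffice to meet all fluid lines.
\end{proof}

\subsection{Softer fluids: there are many continuations}

Call a function on $(0,1)\times\Sigma$ \emph{tame} if all its derivatives $(\tau\partial_\tau)^j\partial_x^\beta$ are bounded as $\tau\to0$, locally uniformly in $x$. Call a metric $\bar g$ tame if the components of $\bar g$ and of $\bar g^{-1}$ are tame. A metric which is smooth and non-degenerate up to $\tau=0$ is tame.

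\begin{theorem}
\label{thm_soft}
Let $g_\pm=\tau^{2q}\bar g_\pm$ be any two fluid solutions on $(0,1)\times\Sigma$, with the same $\Lambda$, with $\bar g_\pm$ tame, and with $q>1$. Put $\tau=e^{-1/|t|}$. On $\R\times\Sigma$, let $g$ be the pull-back of $g_\pm$ for $\pm t>0$, and let $g=0$ at $t=0$. Then $(\R\times\Sigma,g)$ is a quasi-regular fluid spacetime.
\end{theorem}
\begin{proof}
Let $\mc T$ be the algebra of tame functions. Coordinate derivatives map $\tau^r\mc T$ into $\tau^{r-1}\mc T$. In the coordinates $(\tau,x)$ we thus have
\[
g_{ab}\in\tau^{2q}\mc T,\qquad g^{ab}\in\tau^{-2q}\mc T,\qquad\Gamma_{abc}\in\tau^{2q-1}\mc T .
\]
So $g^{ef}\Gamma_{abe}\Gamma_{cdf}$ and $R_{abcd}$ lie in $\tau^{2q-2}\mc T$. The same holds for $S$ and $E$, because $g^{ab}g_{cd}\in\mc T$.

Now $\partial_t=\pm t^{-2}\tau\partial_\tau$. Hence, if $r>0$, a function in $\tau^r\mc T$, multiplied by any polynomial in $1/|t|$, tends to zero with all its $(t,x)$-derivatives as $t\to0$. In the coordinates $(t,x)$, the components of covariant tensors acquire powers of $\de\tau/\de t=\pm\tau/t^2$. The products $g^{ef}\Gamma_{abe}\Gamma_{cdf}$ acquire, in addition, terms equal to $\Gamma_{abc}$ or $g_{ab}$ times derivatives of $\tau(t)$. Since $2q-2>0$, all the quantities in Definition \ref{def_qr} vanish to infinite order from both sides of $t=0$. So they extend smoothly.
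\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}
\label{s_proof}

(a) By Lemma \ref{lem_isotropic}, $q=2/(1+3w)>1$. Choose collar neighborhoods of the two boundaries and apply Theorem \ref{thm_soft}.

(b) Suppose that the two Big Bangs are joined, and let $k_0^\pm$ be the pull-backs of their initial metrics to $Z$. The tensor $E$ is continuous on $M$, and $\Phi_\pm$ are of class $C^1$. So \eqref{eq_initial} gives $k_0^+\circ k_0^+=k_0^-\circ k_0^-$. In dimension three a positive definite form is determined by its second exterior power, as in the proof of Lemma \ref{lem_square}. Hence the initial metrics are related by a $C^1$ isometry, which is necessarily smooth. Conversely, if the initial metrics are isometric, the solutions are isometric near the boundaries by Proposition \ref{prop_unique}, and the mirror double joins them.

(c) By Lemma \ref{lem_isotropic}, an open set is filled by fluid lines which converge to $\Sigma_+$ with $\rho\to\infty$. In a joining spacetime they would converge to the hypersurface $Z$, near which $E$ is bounded. This contradicts Theorem \ref{thm_stiff}. \qed

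\section{Properties of the continuations}
\label{s_properties}

\subsection{The FLRW models}
\label{s_flrw}

Let $p=w\rho$ with $-1/3<w\le1$, and let $q=2/(1+3w)$. Write the scale factor as $a=b^q$. In conformal time $\tau$, the Friedmann equation becomes
\[
q^2\dot b^2=C-\mathsf k\,b^2+\tfrac13\Lambda\,b^{2q+2},\qquad b(0)=0,
\]
where $C>0$ and $\mathsf k\in\{-1,0,1\}$. The function $y=b/\tau$ has a positive limit at $\tau=0$ and satisfies $\tau\dot y=\dot b-y$. By induction, $y$ and $1/y$ are tame. They are smooth up to $\tau=0$ if $\Lambda=0$ or $q=1$.

Theorems \ref{thm_mirror}, \ref{thm_stiff} and \ref{thm_soft} now give the following, for every $\Lambda$ and $\mathsf k$. \emph{The Big Bang of this model can be attached as a quasi-regular hypersurface, reached by the fluid lines, if and only if $w\le1/3$.}

For comparison, $a$ grows like the power $q/(q+1)<1$ of proper time, so the theorem of \cite{Sto12} applies to none of these models. The criterion of \cite{Sto13} applies only if $q$ is an integer. Indeed, if $a/N$ is smooth, the conformal time $\int(N/a)\,\de t$ can be finite only when $a/N\ne0$ at the Big Bang. Then $\tau$ is a smooth coordinate, and $a\sim\tau^q$ has to be smooth in it.

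\subsection{Failure of uniqueness}

For $-1/3<w<1/3$, Theorem \ref{thm_soft} joins a flat FLRW universe to an open one, and a closed one to a closed one of different size. All terms of \eqref{eq_expanded} are smooth, and the equation of state is the same on both sides. So, once the lapse is allowed to vanish as in \cite{Sto13}, the expanded equation does not determine the continuation, even for dust.

\subsection{Conservation of particle number}

For radiation, the current used in the proof of Theorem \ref{thm_stiff} is a constant multiple of the volume form of $k$. It is therefore smooth and non-zero across the singularity of the mirror double, and the number of particles which cross a region of $\Sigma$ is proportional to its $k_0$-volume. In particular, Theorem \ref{thm_stiff} fails at $w=1/3$, the value at which the exponent in \eqref{eq_current} vanishes.

\subsection{Anisotropic Big Bangs}

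Theorem \ref{thm_stiff} needs only the divergence of the density. It therefore applies to the stable stiff fluid Big Bangs of Rodnianski and Speck \cite{RS18}. No choice of coordinates makes \eqref{eq_expanded} bounded near a hypersurface at which a positive measure of their fluid lines begin.

\section{Conclusions}
\label{s_conclusions}

For an isotropic Big Bang with $p=w\rho$ and $-1/3<w\le1$, the expanded Einstein equation gives both existence and uniqueness of the continuation exactly when $w=1/3$. The reason is the identity $E=\frac12\gamma\circ\gamma$. For radiation, the tensor $E$ keeps a finite, non-degenerate record of the initial metric, and this metric determines the solution on both sides. For softer fluids the record can be erased, and for stiffer ones it cannot be kept finite.

The uniqueness statements are local near the singularity. They cover the radiation singularities at which $E$ is non-degenerate, and the junctions of two isotropic Big Bangs under degenerate changes of time. We have not classified the remaining quasi-regular singularities with $w\le1/3$ at which $E$ is degenerate.

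\end{document}
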